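\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\roi}{\mathfrak{o}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{matroid}{Matroid Union Theorem}
\newtheorem*{superorth}{Type IV Superorthogonality}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
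\numberwithin{equation}{section}

\title[Square functions for polynomial curves]{Counting beyond the plane:\\ Square functions for polynomial curves over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a loss-free $L^{2n}$ square function estimate for every polynomial curve in $K^n$ that does not lie in a hyperplane. Here $K$ is any local field whose characteristic is zero or exceeds the degree. The torsion may vanish, and the curve may be cut into arcs of unequal sizes, provided that none is flat at the scale of localization. The constant depends only on the degree $d$ and on the absolute value of $d!$ in $K$. For $n=2$ we sharpen a theorem of Biggs, Brandes and Hughes by finding the optimal scale of localization and the exact condition needed in small characteristic.
\end{abstract}

\maketitle

\section{Introduction}

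\subsection{Background}

An $L^{2n}$ square function estimate for a curve $\gamma$ in $n$-dimensional space is governed by the approximate solutions of
\begin{equation}\label{eq:system}
\gamma(t_1)+\dots+\gamma(t_n)=\gamma(s_1)+\dots+\gamma(s_n).
\end{equation}
On short arcs of a real curve with non-vanishing torsion these are essentially diagonal. The resulting estimate goes back to Fefferman \cite{F} for $n=2$, and was proved for all $n$ by Gressman, Guo, Pierce, Roos and Yung \cite{GGPRY}; see \cite{HW} for its roots in work of Prestini. Hickman and Wright \cite{HW} and Hughes \cite{H} treated the moment curve over other local fields, and \cite{H} also considers non-degenerate polynomial curves over $\R$ and $\C$. For the real moment curve, Guth and Maldague \cite{GM} reach exponents beyond $2n$, at the price of an arbitrarily small power of the scale.

Vanishing torsion was taken up by Biggs, Brandes and Hughes. Their main result \cite[Theorem~2.2]{BBH} concerns the planar curve $(T,\phi(T))$ over a local field, where $\phi$ is a polynomial of degree $d\ge2$ and the characteristic does not divide $d$. It is an $L^4$ estimate with constant $5d^{1/4}$, for arcs of equal length $R^{-1}$, on balls of diameter at least $C_\phi R^d$. Over $\R$, Schippa \cite{S} then treated $(T,T^d)$ with the finer partition adapted to the curvature, and Bulj, Inami and Shiraki \cite{BIS} found sharp bounds for equal partitions of $(T,|T|^a)$ with $a$ real. These results for degenerate curves are all planar, and curves of finite type in higher dimensions are suggested as a further direction in \cite{S}. For decoupling, which is weaker, uniform estimates for polynomial curves appear in the thesis of de Dios Pont \cite{dD}.

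\subsection{An indication of the results}

This paper removes the restriction to the plane. The general statement needs the notation of Section~\ref{section:setup}, so we begin with a real special case. For $\gamma:\R\to\R^n$ put
\[
E_If(x):=\int_I f(t)\,e^{-2\pi i\gamma(t)\cdot x}\dd t .
\]
Let $\cP_R$ be the partition of $[-1/2,1/2]$ into $R$ equal intervals, and let $W_B$ be the usual smooth majorant of a ball $B$.

\begin{theorem}\label{theorem:real}
Let $\gamma:\R\to\R^n$ be a polynomial curve of degree at most $d$, where $n\ge2$. Suppose that $\gamma'(t),\dots,\gamma^{(k)}(t)$ span $\R^n$ for each $t\in[-1/2,1/2]$. There are constants $C_d$ and $C_\gamma$, depending only on $d$ and on $\gamma$ respectively, such that
\[
\|E_{[-1/2,1/2]}f\|_{L^{2n}(W_B)}\le C_d\Big\|\Big(\sum_{I\in\cP_R}|E_If|^2\Big)^{1/2}\Big\|_{L^{2n}(W_B)}
\]
whenever $f$ is integrable, $R\in\N$ and $\diam B\ge C_\gamma R^k$.
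\end{theorem}

We go further in three directions.
\begin{itemize}
\item Theorem~\ref{theorem:main} holds over local fields and for arcs of unequal sizes. One constant $C_d$ serves for $\R$, $\C$, every $\Q_p$, and every field of residue characteristic greater than $d$.
\item In the plane, Corollary~\ref{cor:type} lowers the diameter $R^d$ of \cite{BBH} to $R^k$, where $k$ is the type of the curve. Proposition~\ref{prop:sharp} shows that this is optimal. For instance, $k\le3$ whenever $\phi''$ has only simple roots.
\item For planar curves over non-Archimedean fields of any characteristic, Theorem~\ref{theorem:plane} replaces the divisibility hypothesis of \cite{BBH} by a necessary and sufficient condition.
\end{itemize}
We do not compute $C_d$. For $n\ge3$ we do not claim that the exponent $2n$ or the size of $B$ is optimal, and we do not treat positive characteristic $p\le d$.

\subsection{Overview of the approach}

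Second order differencing, the tool of \cite{BBH}, uses the linear equation to turn \eqref{eq:system} into a single equation that factorizes. This is special to $n=2$. We instead divide the parameter space into annuli about the zeros of the torsion. On all but boundedly many annuli the curve is close to a monomial curve, and on small subsets of an annulus, called cells, it is close to the moment curve. Decompositions of this kind are due to Dendrinos and Wright \cite{DW} and, over local fields, to de Dios Pont \cite{dD}. Stovall \cite{St} summed such annuli in the restriction problem using Littlewood--Paley theory and multilinear estimates.

Within a cell we use the Girard--Newton identities, following \cite{HW,H}, in a weighted form that tolerates perturbation and unequal arcs. Thanks to the superorthogonality criterion of \cite{GPRY}, we need only show that two of the $2n$ arcs coincide. We then reassemble the pieces with a broad--narrow dichotomy in the manner of Bourgain and Guth \cite{BG}. It is applied at most twice, so it costs only a constant.

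Uniformity in the field requires one more idea. If the residue field has $q$ elements, an annulus may contain $q-1$ cells, which is too many for the triangle inequality. These cells interact through the solutions of \eqref{eq:system} over the residue field, and such solutions need not be diagonal. We use the matroid union theorem to show that each solution has two \emph{disjoint} sets of coordinates, either of which determines it up to boundedly many choices. The Cauchy--Schwarz inequality then applies without any classification of the off-diagonal solutions.

\subsection{Outline of the paper}

Section~\ref{section:setup} fixes notation and states the main theorem. Section~\ref{section:props} contains three counting propositions, from which Section~\ref{section:proof} deduces the theorem. Section~\ref{section:plane} returns to the plane to discuss small characteristic and sharpness.

\section{Set-up for local fields}\label{section:setup}

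\subsection{Absolute values and balls}

On $K=\R$ or $\C$ we use the ordinary modulus and the character $e(t):=e^{-2\pi i\operatorname{Re}t}$, and $\roi$ is the closed interval or square of side $1$ centered at $0$. If $K$ is non-Archimedean, then $\roi$ is its ring of integers, $\pi$ is a uniformizer, $\F_q$ is the residue field, and $|\pi|=q^{-1}$. In this case $e$ is a character trivial on $\roi$ but not on $\pi^{-1}\roi$. Haar measure gives $\roi$ mass $1$, and $|\cdot|$ is extended to an algebraic closure $\overline K$. On $K^n$ we use the maximum norm and the bilinear dot product. The normalizations in \cite{BBH} differ slightly, which does not affect the form of the condition $\diam B\ge C R^k$.

A \emph{ball} in $K$ is a bounded interval in $\R$, a disc or square in $\C$, or a set $t+\pi^j\roi$. Its diameter, assumed positive, is denoted $r(I)$. Comparing measures gives the following fact for $\lambda\ge1$, with an absolute constant.
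\begin{enumerate}
\item[(P)] A set of diameter at most $\lambda r$ meets $O(\lambda^2)$ members of any family of disjoint balls of diameter at least $r$.
\end{enumerate}
A \emph{scale} $R$ is a positive integer, required to be a power of $q$ if $K$ is non-Archimedean. We write $\cP_R$ for the partition of $\roi$ into balls of diameter $R^{-1}$, or into squares of side $R^{-1}$ when $K=\C$.

\subsection{Localization}

Let $B\subset K^n$ be a ball with center $x_B$. If $K$ is non-Archimedean, let $W_B$ be its indicator function. Otherwise put $W_B(x):=W((x-x_B)/\diam B)$, where $W\ge0$ is a fixed Schwartz function which is at least $1$ on the unit ball and has Fourier support in the unit ball. In both cases
\begin{equation}\label{eq:weight}
\int_{K^n}e(\xi\cdot x)W_B(x)\dd x=0\qquad\text{if }|\xi|>(\diam B)^{-1}.
\end{equation}

\subsection{Statement of the main theorem}

Let $\gamma\in K[T]^n$ have degree at most $d$. For integrable $f$ put
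\[
E_If(x):=\int_If(t)\,e(\gamma(t)\cdot x)\dd t,\qquad S_{\cP}f:=\Big(\sum_{I\in\cP}|E_If|^2\Big)^{1/2}.
\]
Define vectors $w_a(t)\in K^n$ by $\gamma(t+u)=\gamma(t)+\sum_{a=1}^dw_a(t)u^a$. The \emph{width} of $\gamma$ over a ball $I$ is
\[
\tau(I):=\inf_{t\in I}\ \inf_{|v|=1}\ \max_{1\le a\le d}|v\cdot w_a(t)|\,r(I)^a .
\]
Over $\R$ this is comparable to the thickness of the thinnest slab containing $\gamma(I)$.

\begin{theorem}\label{theorem:main}
Let $2\le n\le d$, and let $K$ be a local field in which $d!\ne0$. There is a constant $C$, depending only on $d$ and $|d!|$, with the following property. Let $\gamma\in K[T]^n$ have degree at most $d$, let $\epsilon>0$, and let $\cP$ be a finite family of disjoint balls in $K$ with $\tau(I)\ge\epsilon$ for all $I\in\cP$.
\begin{enumerate}[(a)]
\item For every integrable $f$ and every ball $B\subset K^n$ with $\diam B\ge\epsilon^{-1}$,
\[
\Big\|\sum_{I\in\cP}E_If\Big\|_{L^{2n}(W_B)}\le C\,\|S_{\cP}f\|_{L^{2n}(W_B)}.
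\]
\item If $F_I\in L^2(K^n)$ and $\widehat{F_I}$ vanishes outside $\gamma(I)+\{|\xi|\le\epsilon\}$, then
\[
\Big\|\sum_{I\in\cP}F_I\Big\|_{L^{2n}(K^n)}\le C\,\Big\|\Big(\sum_{I\in\cP}|F_I|^2\Big)^{1/2}\Big\|_{L^{2n}(K^n)}.
\]
\end{enumerate}
\end{theorem}

If $\gamma$ lies in no affine hyperplane, its \emph{type} is the least $k$ such that $w_1(t),\dots,w_k(t)$ span $K^n$ for all $t\in\roi$. Thus $n\le k\le d$.

\begin{corollary}\label{cor:type}
Let $K$, $\gamma$ and $C$ be as in Theorem~\ref{theorem:main}, and let $\gamma$ have type $k$. There is $C_\gamma>0$ such that, for every scale $R$ and every ball $B$ with $\diam B\ge C_\gamma R^k$,
\[
\|E_\roi f\|_{L^{2n}(W_B)}\le C\,\|S_{\cP_R}f\|_{L^{2n}(W_B)}.
\]
\end{corollary}

\begin{proof}
By compactness, $\max_{a\le k}|v\cdot w_a(t)|\ge c>0$ for $t\in\roi$ and $|v|=1$. Hence $\tau(I)\ge cR^{-k}$ for $I\in\cP_R$.
\end{proof}

Theorem~\ref{theorem:real} is the case $K=\R$.

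\begin{remark}
We have $|d!|=1$ whenever the residue characteristic exceeds $d$. Only finitely many of the fields $\Q_p$ fail this condition, which gives the uniformity claimed in the introduction. The dependence on $|d!|$ cannot be removed; see Remark~\ref{remark:wild}.
\end{remark}

\begin{remark}
For the real curve $(T^{a_1},\dots,T^{a_n})$ on $[-1,1]$, with $1\le a_1<\dots<a_n$, rescaling shows that one may use intervals of length comparable to $\epsilon^{1/n}(|t|+\epsilon^{1/a_n})^{1-a_n/n}$ near $t$. For $(T,T^d)$ this is the partition in \cite[Theorem~1.1]{S}.
\end{remark}

\section{The main propositions}\label{section:props}

In this section and the next we assume the hypotheses of Theorem~\ref{theorem:main}, with $\cP$ non-empty. Implicit constants depend only on $d$ and $|d!|$. In particular $1\lesssim|a|\lesssim1$ for the integers $1\le a\le d$. We use a parameter $\eta>0$, chosen sufficiently small in terms of $d$ and $|d!|$. Constants depend on $\eta$ only where a subscript says so.

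Throughout this section we also assume that $\cP$ is separated, in the sense that
\begin{equation}\label{eq:separated}
\dist(I,J)\ge\eta^{-1}\min\{r(I),r(J)\}\qquad\text{for distinct }I,J\in\cP.
\end{equation}
A \emph{near-solution} for $(I_1,\dots,I_n,J_1,\dots,J_n)\in\cP^{2n}$ is a choice of $t_i\in I_i$ and $s_i\in J_i$ for which
\[
\omega:=\sum_{i=1}^n\big(\gamma(t_i)-\gamma(s_i)\big)
\]
satisfies $|\omega|\le2n\epsilon$. By the hypothesis on the widths, we then have
\begin{equation}\label{eq:width}
|v\cdot\omega|\lesssim\max_{1\le a\le d}|v\cdot w_a(t)|\,r(I)^a\qquad\text{for all }v\in K^n,\ I\in\cP,\ t\in I.
\end{equation}

\subsection{Monomial models}

Fix a center $c\in K$. For $A=\{a_1<\dots<a_n\}\subset\{1,\dots,d\}$ put $p_A:=\det(w_{a_1}(c),\dots,w_{a_n}(c))$. Since the widths are positive, $v\cdot\gamma$ is non-constant for every $v\neq0$, and so some $p_A$ is non-zero.

Call $A$ \emph{dominant at} $\rho>0$ if it maximizes $|p_A|\rho^{a_1+\dots+a_n}$. The logarithm of the maximum is a convex, piecewise linear function of $\log\rho$ with integer slopes in $[1,d^2]$. It therefore has fewer than $d^2$ corners, and we call the corresponding $\rho$ \emph{critical radii}. On an interval free of critical radii, a set that is dominant at one point is dominant throughout.

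When $p_A\ne0$, let $v_1,\dots,v_n$ be the basis dual to $w_{a_1}(c),\dots,w_{a_n}(c)$, and write
\begin{equation}\label{eq:g}
g_j(u):=v_j\cdot\big(\gamma(c+u)-\gamma(c)\big)=u^{a_j}+\sum_{b\notin A}\beta_{jb}u^b .
\end{equation}
Let $L:=\det(\gamma',\dots,\gamma^{(n)})$ be the torsion, a polynomial of degree at most $d^2$.

\begin{lemma}\label{lemma:model}
Let $\rho>0$.
\begin{enumerate}[(i)]
\item If $0<\kappa\le1$ and $A$ is dominant throughout $[\kappa\rho,\rho/\kappa]$, then $|\beta_{jb}|\le\kappa\rho^{a_j-b}$.
\item The polynomial $L$ is non-zero. If it has no zero $z\in\overline K$ with $|z-c|<\rho$, then \eqref{eq:g} holds with $A=\{1,\dots,n\}$ and $|\beta_{jb}|\lesssim\rho^{j-b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cramer's rule, $|\beta_{jb}|=|p_{A'}/p_A|$, where $A'$ is $A$ with $a_j$ replaced by $b$. So $|\beta_{jb}|\le\rho_0^{a_j-b}$ whenever $A$ is dominant at $\rho_0$. For (i), take $\rho_0=\rho/\kappa$ if $b>a_j$, and $\rho_0=\kappa\rho$ if $b<a_j$.

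For (ii), let $\kappa$ be small in terms of $d$ and $|d!|$. Among the radii $\rho_0=\kappa^{3i}\rho$ with $0\le i<d^2$, there is one for which $[\kappa\rho_0,\rho_0/\kappa]$ contains no critical radius. Let $A$ be dominant there, and use the submultiplicative norm $\|\sum P_bu^b\|_*:=\sum|P_b|\rho_0^b$. We have $L(c+u)=p_A\det(g_j^{(i)}(u))$, so (i) gives
\[
\|p_A^{-1}L(c+u)-Vu^m\|_*\lesssim\kappa\rho_0^m,\qquad m:=\sum_j(a_j-j),\quad V:=\prod_ja_j\prod_{i<j}(a_j-a_i).
\]
As $|V|\gtrsim1$, we get $\|L(c+u)\|_*\gtrsim|p_A|\rho_0^m$, and in particular $L\ne0$. If $L$ has no zero with $|z-c|<\rho$, then factorization over $\overline K$ gives $\|L(c+u)\|_*\le2^{d^2}|L(c)|$. Were $m$ positive, the display would give $|L(c)|\lesssim\kappa|p_A|\rho_0^m$, a contradiction. So $m=0$, that is, $A=\{1,\dots,n\}$. The bound on $\beta_{jb}$ follows because $\rho\lesssim\rho_0\le\rho$.
\end{proof}

\subsection{Near-solutions in a cell}

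A subfamily of $\cP$ with union $U$ is a \emph{cell} if, for some $\rho>0$, we have $\diam U\le20\eta\rho$ and every zero of $L$ is at distance at least $\rho$ from $U$.

\begin{proposition}\label{prop:cell}
There is no near-solution for $2n$ distinct balls belonging to one cell.
\end{proposition}

\begin{proof}
Suppose there is one. By symmetry we may assume that $I_1$ has the least diameter $r$ among the $2n$ balls. Translate the parameter so that $t_1=0$, and relabel so that $|s_1|\le\dots\le|s_n|$. With $D:=20\eta\rho$ we have $r,|t_i|,|s_i|\le D$, and $r\le\eta|s_1|$ by \eqref{eq:separated}. Put $\Delta_b:=\sum_i(t_i^b-s_i^b)$. Apply Lemma~\ref{lemma:model}(ii) at $c=0$, and then \eqref{eq:width} with $v=v_a$, $I=I_1$ and $t=0$. This gives
\begin{equation}\label{eq:Delta}
|\Delta_a|\lesssim r^a+\sum_{n<b\le d}\rho^{a-b}|\Delta_b|\qquad(1\le a\le n).
\end{equation}

Define $h_a$ and $Q_j$ by the formal identities
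\[
\sum_{a\ge0}h_aX^a=\prod_{i=1}^n\frac{1-t_iX}{1-s_iX},\qquad\sum_{j=0}^nQ_jX^{n-j}=\prod_{i=1}^n(1-s_iX).
\]
Logarithmic differentiation yields the Girard--Newton identities
\begin{equation}\label{eq:newton}
ah_a=-\sum_{b=1}^a\Delta_bh_{a-b},\qquad h_0=1 .
\end{equation}
Since $t_1=0$, the polynomial $\prod_i(1-t_iX)$ has degree less than $n$, and hence
\begin{equation}\label{eq:recurrence}
\sum_{j=0}^nQ_jh_{m+j}=0\qquad(m\ge0).
\end{equation}

For a parameter $\lambda\in[0,D]$, put $\ell_i:=\max\{|s_i|,\lambda\}$ for $i\le n$ and $\ell_i:=D$ for $i>n$. Let $\sigma_b:=\ell_1\cdots\ell_b$, with $\sigma_0=1$. The $\ell_i$ are non-decreasing, so
\begin{equation}\label{eq:sigma}
\sigma_a\sigma_b\le\sigma_{a+b}\le\sigma_aD^b,\qquad|Q_j|\le\binom nj\frac{\sigma_n}{\sigma_j}.
\end{equation}
The function $\theta(\lambda):=\max_{1\le a\le n}|h_a|/\sigma_a$ is continuous, and $\theta(D)\lesssim1$. At $\lambda=0$ we have $|Q_0|=\sigma_n$, so \eqref{eq:recurrence} with $m=0$ gives $\theta(0)\ge2^{-n}$. We may therefore fix $\lambda$ such that
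\[
2^{-n}\le\theta(\lambda)\lesssim1 .
\]

Now $|h_b|\lesssim\sigma_b$ for $b\le n$. This extends inductively to all $b\le d$, because $Q_n=1$ and \eqref{eq:recurrence} gives
\[
|h_{m+n}|\lesssim\sum_{j<n}\frac{\sigma_n}{\sigma_j}\sigma_{m+j}\lesssim\sigma_nD^m=\sigma_{m+n}.
\]
Solving \eqref{eq:newton} for $\Delta_a$ and using \eqref{eq:sigma}, a second induction shows that $|\Delta_b|\lesssim\sigma_b$ for $b\le d$. We insert this into \eqref{eq:Delta} and find, for $a\le n$, that
\[
|\Delta_a|\lesssim\eta^a\sigma_a+\sigma_a\sum_{n<b\le d}(D/\rho)^{b-a}\lesssim\eta\sigma_a .
\]
Then \eqref{eq:newton} gives $|h_a|\lesssim\eta\sigma_a$ for $1\le a\le n$. Thus $\theta(\lambda)\lesssim\eta$, which is impossible for small $\eta$.
\end{proof}

\subsection{Transversal near-solutions}

Take the center $c=0$. For a polynomial $g$, let $g[t,s]$ denote the polynomial $(g(t)-g(s))/(t-s)$, so that $g[t,t]=g'(t)$. If $A$ is dominant at $\rho$, then Lemma~\ref{lemma:model}(i) with $\kappa=1$ gives
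\begin{equation}\label{eq:upper}
|g_j[t,s]|\lesssim\rho^{a_j-1},\qquad|v_j\cdot w_a(t)|\lesssim\rho^{a_j-a}\qquad(|t|,|s|\le3\rho).
\end{equation}

\begin{proposition}\label{prop:transversal}
Let $A$ be dominant at each of $\rho_1\le\dots\le\rho_n$, and let $\cQ_i\subset\cP$ have union $U_i\subset\{|t|\le3\rho_i\}$. Suppose that
\begin{equation}\label{eq:det}
\big|\det\big(g_j[t_i,s_i]\big)_{j,i}\big|\gtrsim\Pi:=\prod_{i=1}^n\rho_i^{a_i-1}\qquad\text{for all }t_i,s_i\in U_i .
\end{equation}
If balls $I_i,J_i\in\cQ_i$ admit a near-solution, then $I_i=J_i$ for every $i$.
\end{proposition}

\begin{proof}
Fix $i$, and let $M$ be the matrix in \eqref{eq:det} at the near-solution. Define $v\in K^n$ by letting $v\cdot x$ be the determinant of $M$ with its $i$th column replaced by $(v_j\cdot x)_j$. Since $v_j\cdot\omega=\sum_l(t_l-s_l)g_j[t_l,s_l]$, we have $v\cdot\omega=(t_i-s_i)\det M$. For $t\in U_i$, the bounds \eqref{eq:upper} and the rearrangement inequality give $|v\cdot w_a(t)|\lesssim\rho_i^{1-a}\Pi$. Apply \eqref{eq:width} to the smaller of $I_i$ and $J_i$, whose diameter $r$ is at most $6\rho_i$. We obtain $|t_i-s_i|\lesssim\max_a\rho_i^{1-a}r^a\lesssim r$, and \eqref{eq:separated} forces $I_i=J_i$.
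\end{proof}

\subsection{Solutions over the residue field}

We need the following case of a theorem of Edmonds and Nash-Williams; see \cite[Chapter~42]{Schrijver}.

\begin{matroid}
Consider vectors indexed by a finite set $\mathcal E$, and let $\rk Y$ be the dimension of the span of those indexed by $Y$. The maximum of $\#X_1+\#X_2$ over disjoint sets $X_1,X_2\subset\mathcal E$, each indexing linearly independent vectors, equals $\min_{Y\subset\mathcal E}\big(\#(\mathcal E\setminus Y)+2\rk Y\big)$.
\end{matroid}

\begin{proposition}\label{prop:finite}
Let $G\in\F_q[T]^n$ have degree at most $d$, and suppose that the components of $G'$ are linearly independent. Let $Z\subset\F_q^{2n}$ be the set of solutions of $\sum_{i\le n}G(x_i)=\sum_{i>n}G(x_i)$. For every $b:\F_q\to[0,\infty)$,
\[
\sum_{x\in Z}\prod_{i=1}^{2n}b(x_i)\le(5d)^{2n}\Big(\sum_{y\in\F_q}b(y)^2\Big)^n .
\]
\end{proposition}

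\begin{proof}
For $v\ne0$ the polynomial $v\cdot G'$ is non-zero. Hence
\begin{equation}\label{eq:subspace}
\#\{y\in\F_q:G'(y)\in H\}<d\qquad\text{for every proper subspace }H\subset\F_q^n.
\end{equation}

Given $x\in Z$, apply the matroid union theorem to the vectors $G'(x_i)$ with $i\in\mathcal E:=\{1,\dots,2n\}$. Take a maximizing pair $X_1,X_2$ and a minimizing set $Y$, choosing $Y=\emptyset$ if the common value is $2n$. If the value is smaller, then $2\rk Y<\#Y\le 2n$. So $\rk Y<n$ in both cases. Since $\#(X_l\cap Y)\le\rk Y$, the equality of maximum and minimum forces
\[
X_1\cup X_2\cup Y=\mathcal E,\qquad\#(X_1\cap Y)=\#(X_2\cap Y)=\rk Y .
\]
There are at most $5^{2n}$ possible triples $(X_1,X_2,Y)$. Let $Z'$ be the set of solutions assigned to one of them.

We claim that at most $d^{2n}$ elements of $Z'$ have prescribed coordinates $(x_i)_{i\in X_1}$. The vectors $G'(x_i)$ with $i\in X_1\cap Y$ span a known proper subspace, which contains $G'(x_i)$ for all $i\in Y$. By \eqref{eq:subspace} there are at most $d^{\#Y}$ choices for $(x_i)_{i\in Y}$. Fix one. The remaining $m$ coordinates are indexed by $X_2\setminus Y$. They satisfy a system of degree at most $d$ whose Jacobian has the independent columns $\pm G'(x_i)$. They therefore form a non-singular solution of $m$ generic linear combinations of the equations, taken over $\overline{\F}_q$. By B\'ezout's theorem there are at most $d^m$ such solutions. This proves the claim, and the same holds with $X_2$ in place of $X_1$.

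Normalize so that $\sum b^2=1$, whence $b\le1$. As $X_1$ and $X_2$ are disjoint, the Cauchy--Schwarz inequality gives
\[
\sum_{x\in Z'}\prod_{i=1}^{2n}b(x_i)\le\prod_{l=1}^2\Big(\sum_{x\in Z'}\prod_{i\in X_l}b(x_i)^2\Big)^{1/2}\le d^{2n}.
\]
Summing over the triples completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{section:proof}

We prove both parts together. In (a) put $F_I:=E_If$ and $\dd\mu:=W_B\dd x$, and in (b) let $\mu$ be Haar measure. By \eqref{eq:weight} in the first case and Plancherel's theorem in the second,
\begin{equation}\label{eq:orthogonality}
\int F_{I_1}\cdots F_{I_n}\overline{F_{J_1}\cdots F_{J_n}}\dd\mu=0\quad\text{unless these balls admit a near-solution.}
\end{equation}
Write $\|\cdot\|$ for the norm of $L^{2n}(\mu)$. For $\cQ\subset\cP$ put $F_\cQ:=\sum_{I\in\cQ}F_I$ and $S_\cQ:=(\sum_{I\in\cQ}|F_I|^2)^{1/2}$. Call $\cQ$ \emph{good} if $\|F_\cQ\|\lesssim_\eta\|S_\cQ\|$. A single ball is good, and so is a disjoint union of $O_\eta(1)$ good families. We must show that $\cP$ is good.

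\subsection{Two tools}

The first tool is \cite[Theorem~1]{GPRY}.

\begin{superorth}
Let $(f_\alpha)$ be a finite family in $L^{2n}(\mu)$, and suppose that $\int f_{\alpha_1}\cdots f_{\alpha_n}\overline{f_{\alpha_{n+1}}\cdots f_{\alpha_{2n}}}\dd\mu=0$ whenever the $2n$ indices are distinct. Then $\|\sum f_\alpha\|\le C_n\|(\sum|f_\alpha|^2)^{1/2}\|$, where $C_n$ depends only on $n$.
\end{superorth}

The second is the broad--narrow dichotomy. Call a tuple $(\cQ_1,\dots,\cQ_n)$ \emph{transversal} if near-solutions with $I_i,J_i\in\cQ_i$ occur only when $I_i=J_i$ for all $i$.

\begin{lemma}\label{lemma:glue}
Let $\cQ$ be a disjoint union of families $\cQ_\alpha$, each satisfying $\|F_{\cQ_\alpha}\|\le C_1\|S_{\cQ_\alpha}\|$. Suppose that each sequence $(\alpha_1,\dots,\alpha_m)$ with $0\le m<n$ forbids at most $d$ values of $\alpha_{m+1}$, and that $(\cQ_{\alpha_1},\dots,\cQ_{\alpha_n})$ is transversal whenever no entry is forbidden by its predecessors. Then
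\[
\Big\|\Big(\sum_\alpha|F_{\cQ_\alpha}|^2\Big)^{1/2}\Big\|\lesssim(1+C_1)\|S_\cQ\| .
\]
\end{lemma}

\begin{proof}
At a given point put $b_\alpha:=|F_{\cQ_\alpha}|^2$ and $b:=\sum b_\alpha$. Either some $b_\alpha$ is at least $b/(2d)$, or each set of forbidden indices contributes at most $b/2$ to $b$. In the latter case we sum over $\alpha_n,\dots,\alpha_1$ in turn. Either way,
\[
b^n\le(2d)^n\sum_\alpha b_\alpha^n+2^n\sum_{\text{allowed}}b_{\alpha_1}\cdots b_{\alpha_n}.
\]
The first sum has integral at most $C_1^{2n}\sum_\alpha\|S_{\cQ_\alpha}\|^{2n}\le C_1^{2n}\|S_\cQ\|^{2n}$. For an allowed tuple, \eqref{eq:orthogonality} gives $\int\prod b_{\alpha_i}\dd\mu=\int\prod S_{\cQ_{\alpha_i}}^2\dd\mu$. So the second sum has integral at most $\|S_\cQ\|^{2n}$.
\end{proof}

\subsection{Reductions}

Order $\cP$ by decreasing diameter. By (P), each $I$ lies within $r(I)/\eta$ of only $O_\eta(1)$ earlier balls. Greedy coloring therefore splits $\cP$ into $O_\eta(1)$ separated families, and we may assume \eqref{eq:separated}. Proposition~\ref{prop:cell}, \eqref{eq:orthogonality} and superorthogonality now show that \emph{every cell is good}.

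For each zero $z\in\overline K$ of $L$, choose a point $c_z\in K$ nearest to $z$. Then $|t-c_z|\le2|t-z|$ for all $t\in K$. Pick a point $t_I$ in each $I$, and split $\cP$ according to which point of $\{0\}\cup\{c_z\}_z$ is nearest to $t_I$. It suffices to treat one of these $O(1)$ families. After translating the parameter, we may assume that
\[
|t_I-z|\ge|t_I|/2\qquad\text{for every }I\in\cP\text{ and every zero }z\text{ of }L.
\]
From now on, dominance refers to the center $c=0$. Call $I$ \emph{small} if $r(I)\le\eta|t_I|$, and \emph{large} otherwise. A small ball is at distance at least $|t_I|/4$ from every zero of $L$.

\subsection{Sectors}

\begin{lemma}\label{lemma:sectors}
The small balls can be partitioned into good families, called sectors, with the following properties. Each sector has a radius $\rho>0$ such that, for all $t,s$ in its union,
\begin{equation}\label{eq:sector}
\rho/2\le|t|\le3\rho,\qquad|t^{a-1}+t^{a-2}s+\dots+s^{a-1}|\gtrsim\rho^{a-1}\quad(1\le a\le d).
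\end{equation}
For each $\lambda>0$, only $O_\eta(1)$ sectors have their radius in $[\lambda,2\lambda]$.
\end{lemma}

\begin{proof}
Suppose first that $K$ is Archimedean or that $q<1/\eta$. For each $\rho\in2^\Z$, cut $\{\rho\le|t|<2\rho\}$ into $O_\eta(1)$ sets of diameter at most $\eta\rho$. Group the small balls according to the set containing $t_I$. The union of a group has diameter at most $5\eta\rho$ and is at distance at least $\rho/4$ from the zeros of $L$. So each group is a cell, and hence good. The sum in \eqref{eq:sector} equals $at^{a-1}+O(\eta\rho^{a-1})$, which gives the required bound.

Now suppose that $K$ is non-Archimedean and $q\ge1/\eta$. We may assume $\eta<|d!|$. Then $|d!|>q^{-1}$, so the residue characteristic exceeds $d$. We claim that any family $\cQ$ of small balls with a common value $\rho$ of $|t_I|$ is good.

Choose $\varpi\in K$ with $|\varpi|=\rho$, and let $A$ be dominant at $\rho$. By Lemma~\ref{lemma:model}(i), the polynomial $\varpi^{-a_j}g_j(\varpi T)$ has coefficients in $\roi$. Let $G_j\in\F_q[T]$ be its reduction. The coefficient of $T^{a_l-1}$ in $G_j'$ is $a_j\ne0$ if $l=j$, and zero otherwise. Thus $G_1',\dots,G_n'$ are linearly independent.

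For $I\in\cQ$, the set $\varpi^{-1}I$ lies in a single residue class $y\in\F_q^\times$. This divides $\cQ$ into families $\cQ_y$. Each has union of diameter at most $\rho/q\le\eta\rho$, so each is a cell. For a near-solution in $\cQ$, \eqref{eq:width} and \eqref{eq:upper} give $|v_j\cdot\omega|\lesssim\eta\rho^{a_j}$, and hence $|\varpi^{-a_j}v_j\cdot\omega|<1$. The residues of the points $t_i/\varpi$ and $s_i/\varpi$ therefore form an element of the set $Z$ in Proposition~\ref{prop:finite}. Using \eqref{eq:orthogonality}, and then that proposition pointwise, we obtain
\[
\|F_\cQ\|^{2n}\le\int\sum_{x\in Z}\prod_{i=1}^{2n}|F_{\cQ_{x_i}}|\dd\mu\lesssim\Big\|\Big(\sum_y|F_{\cQ_y}|^2\Big)^{1/2}\Big\|^{2n},
\]
where $\cQ_0:=\emptyset$.

Let $(y_1,\dots,y_m)$ forbid those $y$ for which $G'(y)$ lies in the span of $G'(y_1),\dots,G'(y_m)$. By \eqref{eq:subspace} there are fewer than $d$ of these. For an allowed $n$-tuple, and $t_i,s_i$ in the union of $\cQ_{y_i}$, the matrix $(\varpi^{1-a_j}g_j[t_i,s_i])$ reduces to the invertible matrix $(G_j'(y_i))$. So \eqref{eq:det} holds with every $\rho_i=\rho$, and the tuple is transversal by Proposition~\ref{prop:transversal}. Lemma~\ref{lemma:glue} proves the claim.

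Finally, join distinct $y,y'\in\F_q^\times$ if $y^a=y'^a$ for some $1\le a\le d$. Each vertex has fewer than $d^2$ neighbors, so this graph has a proper coloring with $d^2$ colors. Fix $\varpi$ for each $\rho$, and let a sector consist of the small balls with $|t_I|=\rho$ whose residue $y$ has a given color. It is good by the claim. After division by $\varpi^{a-1}$, the sum in \eqref{eq:sector} reduces either to $ay^{a-1}$ or to $(y^a-y'^a)/(y-y')$ with $y\ne y'$ of the same color. Both are non-zero, so \eqref{eq:sector} holds.
\end{proof}

\subsection{Summing over the radii}

A \emph{piece} is either a sector or a single large ball. Its \emph{range} $[\rho^-,\rho^+]$ is $[\rho/2,3\rho]$ for a sector of radius $\rho$, and $[\inf_I|t|,\sup_I|t|]$ for a large ball $I$. Its \emph{enlarged range} is $[\eta\rho^-,\rho^+/\eta]$.

A large ball satisfies $\rho^+\le2r(I)/\eta$. If its range meets $[\lambda,2\lambda]$, then it has diameter at least $\eta\lambda/2$ and meets $\{|t|\le3\lambda\}$. By (P) and Lemma~\ref{lemma:sectors}, each interval $[\lambda,2\lambda]$ thus meets $O_\eta(1)$ ranges. So each positive number lies in $O_\eta(1)$ enlarged ranges. The same is true of $0$, since there are finitely many pieces and each has $\rho^+>0$.

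Every piece is good, so we may discard the $O_\eta(1)$ pieces whose enlarged range contains $0$ or a critical radius. Color the rest greedily in order of left endpoint, and then subdivide. This gives $O_\eta(1)$ classes such that, within each class,
\begin{itemize}
\item the enlarged ranges are pairwise disjoint;
\item a single set $A$ is dominant throughout all the enlarged ranges;
\item the pieces are all sectors or all large balls.
\end{itemize}
It remains to show that the union $\cQ$ of one class $(\cQ_\alpha)$ is good. Note that Lemma~\ref{lemma:model}(i) applies with $\kappa=\eta$ at every radius in the range of a piece.

Suppose that balls from $2n$ distinct pieces admit a near-solution, and let $t$ be its point of largest absolute value. Then $|g_1(t)|\gtrsim|t|^{a_1}$. Each of the other points $t'$ lies in a piece with $\rho^+\le\eta|t|$, and so $|g_1(t')|\lesssim\eta|t|^{a_1}$. Hence
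\[
|v_1\cdot\omega|=\Big|\sum_i\big(g_1(t_i)-g_1(s_i)\big)\Big|\gtrsim|t|^{a_1}.
\]
On the other hand, a ball $I$ in one of those other pieces has $r(I)\le2\rho^+$. So \eqref{eq:width} and \eqref{eq:upper} give $|v_1\cdot\omega|\lesssim(\rho^+)^{a_1}\le\eta|t|^{a_1}$, a contradiction. By \eqref{eq:orthogonality} and superorthogonality,
\begin{equation}\label{eq:LP}
\|F_\cQ\|\lesssim\Big\|\Big(\sum_\alpha|F_{\cQ_\alpha}|^2\Big)^{1/2}\Big\| .
\end{equation}
If the pieces are large balls, this says that $\cQ$ is good.

If they are sectors, take any $n$ distinct ones, ordered so that their radii satisfy $\rho_i\le\eta\rho_{i+1}$. For $t_i,s_i$ in the union of the $i$th sector, \eqref{eq:sector} and Lemma~\ref{lemma:model}(i) give $|g_i[t_i,s_i]|\gtrsim\rho_i^{a_i-1}$. The diagonal term of the determinant in \eqref{eq:det} is therefore $\gtrsim\Pi$ in absolute value. By \eqref{eq:upper}, the term of any other permutation $\varsigma$ is $O(\prod_i\rho_i^{a_{\varsigma(i)}-1})$. Undoing an inversion multiplies this product by at least $1/\eta$, so the term is $O(\eta\Pi)$. Thus \eqref{eq:det} holds, and any $n$ distinct sectors are transversal by Proposition~\ref{prop:transversal}. Apply Lemma~\ref{lemma:glue}, forbidding only repetitions. Together with \eqref{eq:LP}, it shows that $\cQ$ is good. This proves Theorem~\ref{theorem:main}. \qed

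\section{The plane revisited}\label{section:plane}

In this section $\gamma(T)=(T,\phi(T))$, where $\phi\in K[T]$ has degree $d\ge2$.

\subsection{Arbitrary characteristic}

The differencing idea of \cite{BBH} can be taken further once roots are sought in $\overline K$. Put
\[
\Psi(X,Y):=\phi(X+Y)-\phi(X)-\phi(Y)+\phi(0).
\]
This polynomial is non-zero whenever the characteristic does not divide $d$, and also, for example, when $\phi=T^6$ in characteristic $3$.

\begin{theorem}\label{theorem:plane}
Let $K$ be any non-Archimedean local field. If $\Psi\ne0$, there is $C_\phi>0$ such that
\[
\|E_\roi f\|_{L^4(B)}\le d^{1/4}\|S_{\cP_R}f\|_{L^4(B)}
\]
for every scale $R$ and every ball with $\diam B\ge C_\phi R^d$. If $\Psi=0$, the best constant on any ball about the origin is at least $R^{1/4}$.
\end{theorem}

\begin{proof}
Put $\delta:=R^{-1}$, and suppose that $\Psi\ne0$. Write $\Psi=\sum_{j=1}^mc_j(Y)X^j$, where $c_m\neq0$ has degree $l$ and leading coefficient $\alpha$. Then $l+m\le d$. Let $\Lambda\ge1$ be a Lipschitz constant for $\phi$ on $\roi$, put $\epsilon:=\min\{1,|\alpha|/\Lambda\}\delta^d$, and let $\diam B\ge\epsilon^{-1}$.

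The elements of $\cP_R$ form a quotient group of $\roi$, and
\[
1_B|E_\roi f|^2=\sum_{H,J\in\cP_R}\Phi_{H,J},\qquad\Phi_{H,J}:=1_B\,E_{J+H}f\,\overline{E_Jf}.
\]
Every frequency $(h,u)$ of $\Phi_{H,J}$ lies within $\epsilon$ of $\gamma(J+H)-\gamma(J)$. It therefore satisfies
\begin{equation}\label{eq:frequency}
h\in H,\qquad|\phi(t+h)-\phi(t)-u|\le\Lambda\epsilon\quad\text{for some }t\in J.
\end{equation}
In particular the functions $\Phi_H:=\sum_J\Phi_{H,J}$ are pairwise orthogonal.

At most $l$ balls $H$ come within $\delta$ of a root of $c_m$ in $\overline K$. For these we use $|\Phi_H|\le(S_{\cP_R}f)^2$. For any other $H$ and any $h\in H$, the polynomial $\phi(X+h)-\phi(X)-u$ has degree $m$, and its leading coefficient satisfies $|c_m(h)|\ge|\alpha|\delta^l$. By \eqref{eq:frequency}, the distances from $t$ to its roots have product at most $\delta^{d-l}\le\delta^m$. So $J$ comes within $\delta$ of a root, and each $(h,u)$ is a frequency of $\Phi_{H,J}$ for at most $m$ balls $J$. Plancherel's theorem now gives
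\[
\|E_\roi f\|_{L^4(B)}^4=\sum_H\|\Phi_H\|_2^2\le l\int_B(S_{\cP_R}f)^4+m\sum_{H,J}\|\Phi_{H,J}\|_2^2=(l+m)\int_B(S_{\cP_R}f)^4 .
\]

Next suppose that $\Psi=0$ and $0\in B$. For each $x\in B$, the function $\chi_x(t):=e(x\cdot(\gamma(t)-\gamma(0)))$ is a character of $\roi$. Let $B_r$ be the open subgroup of those $x\in B$ for which $\chi_x$ is trivial on $\{|t|\le r\}$. Then $B_\delta/B_1$ embeds in the dual of a group of order $R$. For $f=1_\roi$ we have $|E_\roi f|=1_{B_1}$ and $(S_{\cP_R}f)^2=\delta1_{B_\delta}$ on $B$. Hence $\int_B(S_{\cP_R}f)^4\le\delta\int_B|E_\roi f|^4$.
\end{proof}

\begin{remark}\label{remark:wild}
Taking $\phi=T^p$ in characteristic $p$ shows that the hypothesis $d!\ne0$ cannot be dropped from Theorem~\ref{theorem:main}. The dependence on $|d!|$ is also necessary. Take $\phi=T^2$, $K=\Q_2(2^{1/(2j)})$ and $R=2^j$. Then $\tau(I)\ge R^{-2}=|2|$ for $I\in\cP_R$. On $B=\{|x|\le R^2\}$ each $\chi_x$ is a character of $\roi$, so the last paragraph of the proof forces $C\ge2^{j/4}$.
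\end{remark}

\subsection{The size of the ball}

The exponent $k$ in Corollary~\ref{cor:type} cannot be lowered for these planar curves. For the real curves $(T,|T|^a)$, sharpness results of this kind are in \cite{BIS}. Implicit constants may now depend on $\phi$, $K$ and $W$.

\begin{proposition}\label{prop:sharp}
Let $(T,\phi(T))$ have type $k$, and let $B$ be centered at the origin with diameter $D\in[1,R^k]$. There is a non-zero $f\in L^1(\roi)$ with
\[
\|E_\roi f\|_{L^4(W_B)}\gtrsim(R^k/D)^{1/(4k)}\,\|S_{\cP_R}f\|_{L^4(W_B)} .
\]
\end{proposition}

\begin{proof}
By the definition of type, there is $t_0\in\roi$ such that
\[
|\phi(t)-\phi(t_0)-\phi'(t_0)(t-t_0)|\lesssim|t-t_0|^k\qquad(t\in\roi).
\]
Put $\ell:=D^{-1/k}\in[R^{-1},1]$, and let $\nu=2$ if $K=\C$ and $\nu=1$ otherwise. Let $f$ be the indicator function of the union of the $N$ members of $\cP_R$ that meet $\{|t-t_0|\le\ell\}$. Then $N\asymp(\ell R)^\nu$ and $\int f\asymp\ell^\nu$.

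For small $c>0$, the set where $|x_2|\le cD$ and $|x_1+\phi'(t_0)x_2|\le c/\ell$ lies in $B$. For $x$ in this set the phase varies by $O(c)$ on the support of $f$, so $|E_\roi f(x)|\gtrsim\ell^\nu$. Therefore $\int|E_\roi f|^4W_B\gtrsim\ell^{3\nu}D^\nu$.

In the other direction, $(S_{\cP_R}f)^2\lesssim\ell^{2\nu}/N$ everywhere. Plancherel's theorem gives $\int(S_{\cP_R}f)^2\dd x_1\lesssim\ell^\nu$ for each $x_2$, and $\int\sup_{x_1}W_B\dd x_2\lesssim D^\nu$. Hence $\int(S_{\cP_R}f)^4W_B\lesssim\ell^{3\nu}D^\nu/N$. Since $N\gtrsim\ell R=(R^k/D)^{1/k}$, the proposition follows.
\end{proof}

\end{document}
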